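# The rate–distortion integral without lifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Liu proved that the largest expected value of a Gaussian process at a random index of prescribed law is comparable to a rate–distortion integral. We give a short direct proof. For the lower bound, we add a multiple of the index to the Gaussian noise and then subtract posterior samples of the index, one at a time. What remains is exactly Gaussian, and its correlation with the index is a sum of squared estimation errors. The upper bound follows from a one-step recursion. The proof gives small explicit constants and also covers the information-constrained form of the theorem.

## 1. The theorem

Let $(T,d)$ be a finite or countable metric space, $\mu$ a probability measure on $T$, and $X=(X_t)_{t\in T}$ a centered process. We call $X$ *subgaussian* if
$$
\mathbb E\,e^{\lambda(X_s-X_t)}\le e^{\lambda^2d(s,t)^2/2}\qquad(s,t\in T,\ \lambda\in\mathbb R).
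$$
When we say that $X$ is *Gaussian*, we take $d(s,t)=\|X_s-X_t\|_2$, with indices at distance zero identified. Write $I$ for mutual information, use natural logarithms, and define
$$
\begin{aligned}
i(\sigma)=i_\mu(\sigma)&=\inf\{I(Z;Z'):\ Z\sim\mu,\ Z'\sim\mu,\ \mathbb E\,d(Z,Z')^2\le\sigma^2\},\\
W(R)=W_\mu(R)&=\sup\{\mathbb E X_Z:\ Z\sim\mu,\ I(X;Z)\le R\},\\
\sigma_*&=\inf_{t\in T}\big(\mathbb E_{Z\sim\mu}\,d(Z,t)^2\big)^{1/2}.
\end{aligned}
$$
The supremum is over couplings of $X$ and $Z$ for which the expectation is defined. The unconstrained value $\mathsf w(\mu)=W(\infty)$ is Fernique's functional.

**Theorem.** *Let $0<R\le\infty$.*

*(a) If $X$ is Gaussian, then*
$$
W(R)\ \ge\ \frac1{\sqrt2}\int_0^\infty\sqrt{i(\sigma)\wedge R}\;d\sigma .
$$

*(b) If $X$ is subgaussian and $\sigma_*<\infty$, then*
$$
W(R)\ \le\ \sqrt2\,e\int_0^{\sigma_*}\sqrt{i(\sigma)\wedge R}\;d\sigma .
$$

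The usual rate–distortion function $r$ is defined like $i$, without the constraint $Z'\sim\mu$. One has $r(\sigma)\le i(\sigma)\le r(\sigma/2)$. For the second inequality, replace $Z'$ by a conditionally independent copy of $Z$ given $Z'$. So the theorem also holds for $r$, with the constant in (b) doubled.

### Previous results

The case $R=\infty$ is the main result of Liu [1, Theorems 1 and 3], and (b) for finite $R$ is [1, Theorem 2]. His constants are $1/K'$ in (a) and $2K$ in (b). Here $K$ is any valid constant in Dudley's inequality, and $K'$ is any valid constant in Fernique's converse for stationary processes [2]. Talagrand [3, Theorem 30] had earlier characterized $\mathsf w(\mu)$ by other functionals.

Liu's proof lifts $X$ to a stationary process on a type class, applies the theorems of Dudley and Fernique, and computes covering numbers by the method of types. Van Handel [4] streamlined the lifting step. Part (a) for finite $R$ was proved, up to the constant, in [5], by applying the majorizing measure theorem to a random subset of a type class.

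The shortest related arguments I know are those of Zadik [6] and of Pathak and Zhivotovskiy [7]. They write $\mathbb E\sup_tX_t$ as the integrated error of a least-squares estimator and then compare with the Bayes risk. This gives
$$
\int_0^\infty\sqrt{i_\mu(\sigma)}\,d\sigma\ \lesssim\ \mathbb E\sup_tX_t=\sup_\nu\mathsf w(\nu).
$$
That is enough for the majorizing measure theorem, but it is weaker than (a), where the law is prescribed. Subsequent work on prescribed laws [8, 9] still passes through lifting.

### What is new

The main new ingredient is the explicit coupling in Lemma 1. It replaces both the lifting and the least-squares identity, and it controls $I(X;Z)$ automatically.

Sections 2 and 3 contain the whole proof for finite $T$. They use no type classes, covering numbers, Sudakov minoration, Gaussian concentration or minimax theorem, and nothing is differentiated. Section 4 passes to countable $T$. Section 5 checks that our constants improve on Liu's for every admissible $K$ and $K'$, so his statements follow as written. Section 6 deduces the majorizing measure lower bound and subgaussian comparison.

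Several ideas are borrowed. Bounding the rate–distortion integral through Bayesian estimation in a Gaussian channel is Zadik's idea [6]. Lemma 2 is a discrete substitute for his use of the I–MMSE formula [10]. Repeated posterior sampling appears in the proof of the spread lemma in [11], and our recursion resembles a diffusion sampler [12] run from data to noise. Section 3 is a recursive form of information-theoretic chaining [13, 14].

### Tools

Besides the chain rule and data processing, Sections 2 and 3 use two textbook inequalities. If $G$ is a standard Gaussian vector independent of $V$, then
$$
I(V;V+G)\le\mathbb E\,D\big(N(V,\mathrm{Id})\,\|\,N(\mathbb EV,\mathrm{Id})\big)=\tfrac12\,\mathbb E|V-\mathbb EV|^2 .\tag{1}
$$
The other is Gibbs' inequality,
$$
\mathbb E_Qf\le D(Q\|P)+\log\mathbb E_Pe^{f}.\tag{2}
$$

## 2. The lower bound

Let $T$ be finite. We may assume that $T\subset\mathbb R^n$, that $d$ is Euclidean, and that $X_t=\langle G,t\rangle$ with $G$ standard Gaussian. Let $Z\sim\mu$ be independent of $G$. Fix $h>0$ and put
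$$
J_k=I(Z;\,G+khZ),\qquad \pi_k(\cdot\mid y)=\text{the law of $Z$ given }G+khZ=y .
$$

**The coupling.** Fix an integer $N\ge0$ and start from $Y_N=G+NhZ$. For $k=N,N-1,\dots,0$, use fresh randomness to draw
$$
Z_k\sim\pi_k(\cdot\mid Y_k),\qquad\text{and, if }k\ge1,\text{ set}\qquad Y_{k-1}=Y_k-hZ_k .
$$
Let $\delta_k=(\mathbb E|Z-Z_k|^2)^{1/2}$.

**Lemma 1.** *For $0\le k\le N$, the pair $(Z_k,Y_k)$ has the law of $(Z,G+khZ)$. In particular, $Z_k\sim\mu$ and $Y_0$ is standard Gaussian. Moreover,*
$$
\mathbb E\langle Y_0,Z\rangle=\frac h2\sum_{k=1}^N\delta_k^2,\qquad I(Z;Z_k)\le J_k,\qquad I(Z;Y_0)\le J_N .
$$

*Proof.* If $Y_k$ has the law of $G+khZ$, then $(Z_k,Y_k)$ has the law of $(Z,G+khZ)$, by the definition of $\pi_k$. Hence $Y_k-hZ_k$ has the law of $G+(k-1)hZ$. The first claim follows by downward induction.

By construction,
$$
Y_0=G+h\sum_{k=1}^N(Z-Z_k).
$$
We have $\mathbb E\langle G,Z\rangle=0$. Also $\mathbb E\langle Z-Z_k,Z\rangle=\delta_k^2/2$, because $\mathbb E|Z_k|^2=\mathbb E|Z|^2$. This gives the identity.

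Finally, $Z\to Y_k\to Z_k$ and $Z\to Y_N\to Y_0$ are Markov chains. Therefore $I(Z;Z_k)\le I(Y_k;Z_k)=J_k$ and $I(Z;Y_0)\le I(Z;Y_N)=J_N$. ∎

The next lemma says that the channel can only gain information while the estimation error is large.

**Lemma 2.** *For $0\le k\le N+1$, we have $\sqrt{2J_k}\le h\sum_{0\le j<k}\delta_j$.*

*Proof.* Let $\xi_l=hZ+G_l$, where $G_1,G_2,\dots$ are new independent standard Gaussian vectors. The errors
$$
m_l=\mathbb E\big|Z-\mathbb E[Z\mid\xi_1,\dots,\xi_l]\big|^2\qquad(l\ge0)
$$
are nonincreasing. For $k\ge1$, the vector $(\xi_1+\dots+\xi_{k^2})/k$ has the same joint law with $Z$ as $G+khZ$. Data processing, the chain rule, and (1) applied conditionally on $\xi_1,\dots,\xi_l$ give
$$
2J_k\le2I(Z;\xi_1,\dots,\xi_{k^2})\le h^2\sum_{0\le l<k^2}m_l\le h^2\sum_{0\le j<k}(2j+1)\,m_{j^2}\le\Big(h\sum_{0\le j<k}\sqrt{m_{j^2}}\Big)^2 .
$$
The last two steps use the monotonicity of $m_l$. Since $Z$ and $Z_j$ are conditionally independent given $Y_j$,
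$$
\delta_j^2\ge\mathbb E\big|Z_j-\mathbb E[Z_j\mid Y_j]\big|^2=\mathbb E\big|Z-\mathbb E[Z\mid G+jhZ]\big|^2\ge m_{j^2}.
$$
The case $k=0$ holds because $J_0=0$. ∎

**Proof of (a) for finite $T$.** By monotone convergence we may assume $R<\infty$. Let $N$ be the largest integer in $[0,h^{-2}]$ with $J_N\le R$. We claim that for every $\sigma\ge h\sqrt{2R}$,
$$
\sqrt{2\,(i(\sigma)\wedge R)}\ \le\ h\sum_{j=0}^N\delta_j\,\mathbf 1\{\delta_j>\sigma\}.\tag{3}
$$

If some $\delta_k\le\sigma$, take the least such $k$. Then $i(\sigma)\le I(Z;Z_k)\le J_k$, and Lemma 2 gives (3).

Otherwise all the indicators equal one. By the choice of $N$, either $J_{N+1}>R$ or $N+1>h^{-2}$. In the first case Lemma 2 again gives (3). In the second, the right side of (3) exceeds $\sigma/h\ge\sqrt{2R}$.

Now integrate (3) in $\sigma$ and apply Lemma 1:
$$
\sqrt2\int_{h\sqrt{2R}}^\infty\sqrt{i(\sigma)\wedge R}\,d\sigma\le h\sum_{j=0}^N\delta_j^2=2\,\mathbb E\langle Y_0,Z\rangle+h\delta_0^2\le2W(R)+h\operatorname{diam}(T)^2 .
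$$
The last step holds because $Y_0$ is standard Gaussian and $I(Z;Y_0)\le R$. Let $h\downarrow0$. ∎

## 3. The upper bound

Let $X$ be subgaussian and $\sigma_*<\infty$. Here $T$ may be countable. We first recall a form of the mutual information bound of [15, 16]. For random indices $U,V$ with $I(X;U,V)$ and $\mathbb E\,d(U,V)^2$ finite,
$$
\mathbb E[X_U-X_V]\le\sqrt{2\,I(X;U,V)\ \mathbb E\,d(U,V)^2}.\tag{4}
$$
To see this, apply (2) with $P$ the law of $X$, $Q$ its law given $(U,V)=(u,v)$, and $f=\lambda(X_u-X_v)$. Averaging over $(u,v)$ gives
$$
\lambda\,\mathbb E[X_U-X_V]\le I(X;U,V)+\tfrac12\lambda^2\,\mathbb E\,d(U,V)^2,
$$
and we optimize over $\lambda>0$. The same computation with $|f|$ costs an extra $\log2$ and shows that $X_U-X_V$ is integrable.

The independent coupling, and (4) with $V$ constant, show that
$$
0\le W(R)\le\sigma_*\sqrt{2R}\qquad(R<\infty).\tag{5}
$$

**Lemma 3.** *If $i(\sigma)<R\le R'<\infty$, then $W(R')\le W(R)+\sigma\sqrt{2R'}$.*

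*Proof.* Let $Z\sim\mu$ satisfy $I(X;Z)\le R'$. Draw $Z'\sim\mu$, conditionally independently of $X$ given $Z$, so that $I(Z;Z')\le R$ and $\mathbb E\,d(Z,Z')^2\le\sigma^2$. By data processing $I(X;Z')\le R$, so $\mathbb EX_{Z'}\le W(R)$. Also $I(X;Z,Z')=I(X;Z)\le R'$, so (4) gives $\mathbb E[X_Z-X_{Z'}]\le\sigma\sqrt{2R'}$. ∎

**Proof of (b) for $R<\infty$.** For $y>0$, let $\rho(y)$ be the length of the interval $\{\sigma\in(0,\sigma_*):\sqrt{i(\sigma)}\ge y\}$. Then
$$
W(e^2y^2)-W(y^2)\le\sqrt2\,e\,y\,\rho(y).
$$
If $\rho(y)<\sigma_*$, this follows from Lemma 3 as $\sigma\downarrow\rho(y)$. If $\rho(y)=\sigma_*$, it follows from (5).

Divide by $y$ and integrate. Since $W(y^2)/y$ is bounded by (5), the integral telescopes:
$$
W(R)\le\int_{\sqrt R}^{e\sqrt R}W(y^2)\,\frac{dy}y=\int_0^{\sqrt R}\big(W(e^2y^2)-W(y^2)\big)\frac{dy}y\le\sqrt2\,e\int_0^{\sqrt R}\rho(y)\,dy .
$$
By Fubini's theorem, the last integral equals $\int_0^{\sigma_*}\sqrt{i(\sigma)\wedge R}\,d\sigma$. ∎

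If $T$ is finite, then $W(\infty)=W(R)$ for $R\ge\log|T|$. The theorem is therefore proved for finite $T$.

## 4. Countable index sets

Two approximations remain. They are similar to those in the appendix of [1]. Fix $t_0$ with $\mu(t_0)>0$, and let $F$ run through finite sets that contain $t_0$ and increase to $T$.

**Part (b) for $R=\infty$.** Let $M$ be the right side of (b), which we may assume finite. Take any coupling with $Z\sim\mu$ and any event $A\subset\{Z\in F\}$. Put $Z'=Z$ on $A$. On $A^c$, let $Z'$ be an independent sample from the law of $Z$ given $A^c$.

Then $Z'\sim\mu$ and $I(X;Z')\le\log(|F|+1)$, so $\mathbb EX_{Z'}\le M$ by Section 3. Since $\mathbb E(X_t-X_{t_0})^2\le d(t,t_0)^2$, Cauchy–Schwarz on $A^c$ gives
$$
\mathbb E\big[(X_Z-X_{t_0})\mathbf 1_A\big]\le M+\big(\mathbb E\big[d(Z,t_0)^2\,\mathbf 1_{A^c}\big]\big)^{1/2}.
$$
Take $A=\{Z\in F,\ X_Z>X_{t_0}\}$ and let $F\uparrow T$. Together with the same argument for $-X$, this shows that $X_Z$ is integrable. Now take $A=\{Z\in F\}$. Dominated convergence gives $\mathbb EX_Z\le M$. ∎

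**Part (a).** A coupling of $Z$ with $(X_t)_{t\in F}$ extends to $X$ with the same mutual information: draw the other coordinates conditionally independently of $Z$. So (a) holds for finitely supported laws.

Suppose $\mu$ has infinite support, and take $F$ so large that $\varepsilon=\mu(F^c)<\mu(t_0)$. Write
$$
\mu=(1-2\varepsilon)\mu_F+2\varepsilon\nu,
$$
where $\nu$ is the average of $\mu(\cdot\mid F^c)$ and the point mass at $t_0$. Then $\mu_F$ is a probability measure on $F$.

Draw $V\sim\mu(\cdot\mid F^c)$ independently of $X$, and let $U$ be whichever of $V,t_0$ has the larger value of $X$. Then $U\sim\nu$ by symmetry, $X_U\ge X_{t_0}$, and $I(X;U)\le\log2$. Mix this coupling with a coupling for $\mu_F$, using an independent coin. For $0<R'<R$ and $F$ so large that $R'+2\varepsilon\log2\le R$, we obtain
$$
W_\mu(R)\ge(1-2\varepsilon)W_{\mu_F}(R')\ge\frac{1-2\varepsilon}{\sqrt2}\int_0^\infty\sqrt{i_{\mu_F}(\sigma)\wedge R'}\,d\sigma .
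$$

Since $\mu_F\to\mu$ in total variation, nearly optimal couplings for $i_{\mu_F}(\sigma)$ are tight, and their limit points have both marginals equal to $\mu$. Both $\mathbb E\,d^2$ and mutual information are lower semicontinuous. Hence $i_\mu(\sigma)\le\liminf_Fi_{\mu_F}(\sigma)$. Apply Fatou's lemma and let $R'\uparrow R$. ∎

## 5. Comparison with Liu's constants

This section is not part of the proof. Let $\mathcal D=\int_0^\infty\sqrt{\log\mathsf N(T,\lambda)}\,d\lambda$, where $\mathsf N$ is the covering number. The constants of [1] satisfy $\mathbb E\sup X\le K\mathcal D$ for all subgaussian processes, and $\mathcal D\le K'\,\mathbb E\sup X$ for all stationary Gaussian processes. We check that necessarily $K'>\sqrt2$ and $2K>\sqrt2\,e$.

The stationary process $(g,-g)$ with $g\sim N(0,1)$ gives $K'\ge\sqrt{2\pi\log2}>2$.

For $K$, let $T$ be the vertex set of a rooted tree of depth $L$ in which each vertex at depth $j-1$ has $n^{4^j}$ children. Put independent $N(0,4^{-j})$ weights on the edges entering depth $j$, and let $X_t$ be the sum along the path from the root to $t$. Choosing the best child at each step gives
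$$
\mathbb E\sup X\ge(1-o(1))\,L\sqrt{2\log n}\qquad(n\to\infty).
$$
There are at most $n^{4^{j+1}/3}$ vertices of depth at most $j$, and they cover $T$ at radius $\lambda_j=2^{-j}/\sqrt3$. The root alone covers at radius $\lambda_0$. Thus each interval $[\lambda_j,\lambda_{j-1})$ with $1\le j\le L$, and also $(0,\lambda_L)$, contributes at most $\frac23\sqrt{\log n}$ to $\mathcal D$. Letting $n\to\infty$ and then $L\to\infty$ gives $2K\ge3\sqrt2>\sqrt2\,e$.

## 6. Two consequences

The following deductions are those of van Handel [4] and Liu [1], with our constants.

**Corollary 1 (subgaussian comparison).** *Let $Y$ be a random vector in $\mathbb R^n$ with $\mathbb Ee^{\langle a,Y\rangle}\le e^{|a|^2/2}$ for all $a$. Then $\mathbb E\varphi(Y)\le\mathbb E\varphi(2eG)$ for every convex $\varphi:\mathbb R^n\to\mathbb R$.*

*Proof.* By monotone convergence, assume that $\varphi(x)=\max_{t\in T}(\langle x,t\rangle+b_t)$ with $T$ finite. Let $\mu$ be the law of a maximizer at $x=Y$. Write $\mathsf w_Y$ and $\mathsf w_G$ for the functionals of the two linear processes. The theorem gives $\mathsf w_Y(\mu)\le2e\,\mathsf w_G(\mu)$, so
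$$
\mathbb E\varphi(Y)\le\mathsf w_Y(\mu)+\int b\,d\mu\le2e\,\mathsf w_G(\mu)+\int b\,d\mu\le\mathbb E\varphi(2eG).
$$
∎

The short proof of this comparison by Song and Talagrand [17] takes the comparison theorem of [3] as input. The proof above does not.

**Corollary 2 (majorizing measures).** *If $X$ is Gaussian, $T$ is finite, and $S=\mathbb E\max_tX_t$, then*
$$
\inf_\nu\max_{t\in T}\int_0^\infty\sqrt{\log\frac1{\nu(B(t,\sigma))}}\,d\sigma\le5S,
$$
*where $\nu$ ranges over probability measures on $T$ and balls are closed.*

*Proof.* For a nonincreasing function $y\ge0$ on $(0,\infty)$ and $s>0$, put
$$
H_y(s)=\sup_{\sigma>0}\min\{y(\sigma),s\sigma\}=\inf_{\sigma>0}\max\{y(\sigma),s\sigma\}.
$$
Let $a(v)$ be the length of $\{y>v\}$. For $v>0$, we have $H_y(s)>v$ exactly when $s>v/a(v)$. Hence
$$
\int_0^\infty H_y(s)^2\,\frac{ds}{s^2}=\int_0^\infty2v\,\frac{a(v)}v\,dv=2\int_0^\infty y(\sigma)\,d\sigma.\tag{6}
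$$
Define
$$
f_\nu(t,s)=-\log\sum_u\nu(u)e^{-s^2d(t,u)^2}\ge0,\qquad\Psi_\nu(t)=\int_0^\infty f_\nu(t,s)\,\frac{ds}{s^2}.
$$

Given $Z,Z'\sim\mu$, apply (2) with $P=\mu$, $Q$ the law of $Z'$ given $Z=t$, and $f=-s^2d(t,\cdot)^2$. Averaging over $t$ and optimizing the coupling gives
$$
\int f_\mu(t,s)\,d\mu(t)\le\inf_\sigma\{i_\mu(\sigma)+s^2\sigma^2\}\le2H_{\sqrt{i_\mu}}(s)^2 .
$$
By (6) and part (a), $\int\Psi_\mu\,d\mu\le4\sqrt2\,S$ for every $\mu$.

The map $\nu\mapsto\Psi_\nu(t)$ is convex, and it is finite when $\nu$ has full support. Taking infima over such $\nu$, the minimax theorem gives
$$
\inf_\nu\max_t\Psi_\nu(t)=\max_\mu\inf_\nu\int\Psi_\nu\,d\mu\le4\sqrt2\,S.
$$
For the inequality, mix $\mu$ with a vanishing amount of the uniform law and use convexity.

Finally, fix $\nu$ and $t$, and put $y(\sigma)=\sqrt{\log(1/\nu(B(t,\sigma)))}$ and $\Delta=\operatorname{diam}T$. For every $\sigma$, the sum defining $f_\nu(t,s)$ is at most $e^{-y(\sigma)^2}+e^{-s^2\sigma^2}$. Also $H_y(s)\le s\Delta$. Therefore
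$$
H_y(s)^2\le f_\nu(t,s)+\min\{\log2,\ s^2\Delta^2\},
$$
and (6) gives $\int y\le\frac12\Psi_\nu(t)+\Delta\sqrt{\log2}$. Two points at distance $\Delta$ show that $\Delta\le\sqrt{2\pi}\,S$. The result follows because $2\sqrt2+\sqrt{2\pi\log2}<5$. ∎

The corresponding constant in [1, Corollary 1] is at least $4K'>8$.
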